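\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\bG{\overline{G}}
\newcommand\bM{\overline{M}}
\newcommand\bT{{}^{\mathrm{b}}T}
\newcommand\bN{{}^{\mathrm{b}}N}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\End{\operatorname{End}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\diag{\operatorname{diag}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\id{\mathrm{id}}
\newcommand\Fa{\mathfrak{a}}
\newcommand\Fg{\mathfrak{g}}
\newcommand\Fk{\mathfrak{k}}
\newcommand\Fm{\mathfrak{m}}
\newcommand\Fn{\mathfrak{n}}
\newcommand\Fp{\mathfrak{p}}
\newcommand\cF{\mathcal{F}}
\newcommand\bbR{\mathbb{R}}
\newcommand\CI{\mathcal{C}^{\infty}}
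\newcommand\pa{\partial}

\begin{document}
\title[Compactification by the Cayley transform]
{Compactification of reductive Lie groups\\ by the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albin, Dimakis, Melrose and Vogan
that every real reductive group with compact center has an
`hd-compactification'. In terms of the polar decomposition, it is the closure
of the image of $ke^X\mapsto(k,\tanh\frac12\ad X)$. The invariant vector
fields are polynomial in the second variable, so the group acts smoothly on
the closure, and the translates of a single chart then make it a manifold
with corners. No induction, blow-up or gluing is needed.
\end{abstract}

\maketitle

\section*{Introduction}

In this note we show that the hd-compactification of a real reductive group
$G$, introduced by Albin, Dimakis, Melrose and Vogan in \cite{ADMV}, can be
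obtained from one formula. This compactification is the counterpart for $G$
of the wonderful compactification of a complex adjoint group, \cite{DP}, and
of Oshima's compactification of the symmetric space $G/K$, \cite{Oshima}. We
take `real reductive' in the sense of Knapp \cite[\S VII.2]{Knapp}, so $G$
need be neither connected nor linear.

First we fix terminology. Near a point $p$ of codimension $d$, a manifold
with corners has coordinates $x_1,\dots,x_d\ge0$ and $y_1,\dots,y_{n-d}$
centered at $p$. The smooth vector fields tangent to the boundary, or
b-vector fields, are the sections of a bundle $\bT$ with local frame
$x_j\pa_{x_j}$, $\pa_{y_i}$. The b-normal space $\bN_p$ is the kernel of
$\bT_p\to T_p$. It has a basis $x_j\pa_{x_j}$ which does not depend on the
coordinates. Boundary hypersurfaces are the closures of the components of
the set of points of codimension one. As in \cite{ADMV}, a
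\emph{compactification} of $G$ is a diffeomorphism of $G$ onto the interior
of a compact manifold with corners whose boundary hypersurfaces are all
embedded. For $Y$ in the Lie algebra $\Fg$ we denote the generators of the
left and right actions by
\[
L_Y(g)=\frac{d}{dt}\Big|_{t=0}e^{tY}g,\qquad
R_Y(g)=\frac{d}{dt}\Big|_{t=0}ge^{tY}.
\]

\begin{definition}[\cite{ADMV}]
A compactification $G\hookrightarrow\bG$ is an \emph{hd-compactification} if
it has the following properties.
\begin{enumerate}
\item[(D1)] (Inversion) The map $g\mapsto g^{-1}$ is the restriction of a
  diffeomorphism of $\bG$.
\item[(D2)] (b-normality) Right translation extends to a smooth action on
  $\bG$ and, at each boundary point $p$, the vectors $R_Y(p)\in\bT_p$ with
  $Y$ in the isotropy algebra of $p$ span $\bN_p$.
\item[(D3)] (b-transitivity) The $L_Y$ and $R_Y$ together span $\bT_p$ at
  every $p\in\bG$.
\item[(D4)] (Minimality) Near each point of codimension $d$, with local
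  boundary defining functions $x_1,\dots,x_d$, there are independent
  b-vector fields $v_1,\dots,v_d$ such that the $x_jv_j$ lie in the $\CI$
  span of the $R_Y$ but the $v_j$ do not.
\end{enumerate}
\end{definition}

\begin{maintheorem}
Let $G=K\exp\Fp$ be the polar decomposition of a real reductive group with
compact center. The closure $\bG$ of the image of
\[
G\ni ke^X\longmapsto\big(k,\tanh(\tfrac12\ad X)\big)\in K\times\End(\Fg),
\]
with the smooth structure inherited from $K\times\End(\Fg)$, is an
hd-compactification of $G$.
\end{maintheorem}

The existence proof in \cite{ADMV} is an induction over dimension. For each
conjugacy class of parabolic subgroups a boundary face is built by
compactifying a bundle of smaller reductive groups fiber by fiber. The normal
bundles of these faces are glued to $G$ and to each other, and the action is
then checked to be smooth. Here the order is reversed. The operator
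$C=\tanh(\frac12\ad X)$ is the Cayley transform of $\Ad(e^X)$, and a short
computation shows that the $R_Y$ are polynomial in $C$. So the action is
known to be smooth before $\bG$ is known to be a manifold. After that it is
enough to find one chart whose translates cover $\bG$, and there are no
compatibility conditions to check. From Lie theory we use only the polar and
root space decompositions and the Weyl chamber, as stated in (S1)--(S3)
below.

Several ingredients are taken from earlier work. Albin, Dimakis and Melrose
\cite{ADM} compactify $\SL(2)$ as the product of $K$ and a closed ball and
extend the action by integrating vector fields. They normalize positive
matrices by the trace, which for $\SL(n)$, $n>2$, gives a singular closure.
The use of the $KAK$ decomposition as a chart at the deepest corner, and the
device of moving other points into it by the action, come from \cite{ADMV}.
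The boundary defining functions are Oshima's; see Bradd, Higson and Yuncken
\cite{BHY} for a recent account of his construction, and Knop and Kr\"otz
\cite{KK} for an algebraic approach to such manifolds with corners. The pairs
$((1+C)W,(1-C)W)$, $W\in\Fg$, form the graph of $\Ad(e^X)$. Our formula is
thus a relative of the Grassmannian model of the wonderful compactification,
\cite{DP}, \cite{EJ}, and of the realizations of the maximal Satake
compactification in Grassmannians and orthogonal groups by Ji and Lu
\cite{JL}. For the classical groups, the Cayley transform in the defining
representation is used by Chen and Leung \cite{CL}. Differential equations
for the two polar factors are studied by Munthe-Kaas, Quispel and Zanna
\cite{MQZ}. No result of any of these papers is assumed.

In \S\ref{GA} we record how an action extends to the closure of an embedded
group, and in \S\ref{SL} we look at $\SL(2,\bbR)$. The Main Theorem is proved
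in \S\ref{GC}. In \S\ref{BF}, which is not needed for the proof, we recover
the description of the boundary faces given in \cite{ADMV}.

\section{Group actions on closures}\label{GA}

A map defined on an arbitrary subset of a manifold is called \emph{smooth} if
it is locally the restriction of a smooth map on an open set. A
\emph{diffeomorphism} between two such subsets is a smooth bijection with
smooth inverse. Immersions have smooth local left inverses, so if the
restriction of an immersion to a subset is a homeomorphism onto its image
then it is a diffeomorphism onto its image. If a subset is covered by
relatively open sets, each diffeomorphic to a manifold with corners, then the
transition maps are smooth, being composites of smooth maps. The subset is
then a manifold with corners, although its boundary hypersurfaces need not be
embedded.

\begin{lemma}\label{flow}
Let a Lie group $G$ be embedded in a manifold $\Omega$, with compact closure
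$\bG$. If each $R_Y$ is the restriction of a smooth vector field on $\Omega$,
then $(g,Y)\mapsto ge^Y$ extends to a smooth map $\bG\times\Fg\to\bG$.
\end{lemma}

\begin{proof}
Using a basis of $\Fg$, choose the extensions to be linear in $Y$. Their
flows define a smooth map $\Phi(t,p,Y)$ on an open subset of
$\bbR\times\Omega\times\Fg$, and $\Phi(t,g,Y)=ge^{tY}$ for $g\in G$ and all
$t$. By continuity, an integral curve starting in $\bG$ remains in $\bG$ for
as long as it exists. Since $\bG$ is compact it exists for all $t$. Now set
$t=1$.
\end{proof}

\section{$\SL(2,\bbR)$}\label{SL}

This case shows what to expect. An element of $\Fp$ has the form
\[
X=\lambda X_\varphi,\qquad
X_\varphi=\frac12\begin{pmatrix}\cos\varphi&\sin\varphi\\
\sin\varphi&-\cos\varphi\end{pmatrix},\qquad\lambda\ge0.
\]
The eigenvalues of $\ad X_\varphi$ are $0$ and $\pm1$, so
\[
\tanh(\tfrac12\ad X)=\frac{1-x}{1+x}\,\ad X_\varphi,\qquad x=e^{-\lambda}.
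\]
Hence $\bG$ is the product of $\SO(2)$ and a closed disc, and the ratio $x$
of the singular values defines the boundary. This is the solid torus of
\cite{ADM}. If $a=\diag(x^{-1/2},x^{1/2})$ and $E$ is strictly lower
triangular then $aE=xEa$, that is, $R_E=xL_E$ at $a$. This identity is the
source of (D4). It also explains the factor $\frac12$, since with
$\tanh(\ad X)$ the defining function would be $x^2$ instead of $x$.

\section{General construction}\label{GC}

We use the following standard facts; see \cite[Chapters VI and VII]{Knapp}
and, for (S3), also \cite[Chapter VII, \S2]{Helgason}.
\begin{enumerate}
\item[(S1)] $\Fg=\Fk\oplus\Fp$, where $\Fk$ is the Lie algebra of a compact
  subgroup $K$, and $(k,X)\mapsto ke^X$ is a diffeomorphism
  $K\times\Fp\to G$. For a suitable inner product on $\Fg$, the operators
  $\Ad k$, $k\in K$, are orthogonal and preserve $\Fk$ and $\Fp$, while the
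  operators $\ad X$, $X\in\Fp$, are symmetric and map $\Fk$ into $\Fp$ and
  $\Fp$ into $\Fk$. Since the center is compact, $\ad$ is injective on $\Fp$.
\item[(S2)] Let $\Fa\subset\Fp$ be maximal abelian and let $M$, with Lie
  algebra $\Fm$, be its centralizer in $K$. Then
  \[
  \Fg=\Fm\oplus\Fa\oplus\bigoplus_{\alpha>0}(\Fg_\alpha\oplus\Fg_{-\alpha}),
  \]
  where $\ad H=\pm\alpha(H)$ on $\Fg_{\pm\alpha}\ne0$ for $H\in\Fa$. The
  simple roots $\alpha_1,\dots,\alpha_r$ form a basis of $\Fa^*$, and every
  positive root is a combination $\alpha=\sum n_j\alpha_j$ with integers
  $n_j\ge0$.
\item[(S3)] Each orbit in $\Fp$ of the identity component $K_0$ of $K$ meets
  the closed chamber $\Fa^+=\{H\in\Fa;\ \alpha_j(H)\ge0\text{ for all }j\}$
  in exactly one point.
\end{enumerate}
Let $H_1,\dots,H_r\in\Fa^+$ be the basis dual to the simple roots. Set
$\Fn=\bigoplus_{\alpha>0}\Fg_\alpha$ and $x^\alpha=\prod x_j^{n_j}$ for
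$x\in\bbR^r$.

For $X\in\Fp$ the operator $C=\tanh(\frac12\ad X)$ lies in the open unit ball
of $\End(\Fg)$, where $\artanh$ is smooth, and $\ad X=2\artanh C$. So the map
in the Main Theorem is an embedding, and we identify $G$ with its image. The
closure is
\[
\bG=K\times B,\qquad B=\overline{\{\tanh(\tfrac12\ad X);\ X\in\Fp\}},
\]
and is compact. Every $C\in B$ is symmetric and, $\tanh$ being odd, maps
$\Fk$ into $\Fp$ and $\Fp$ into $\Fk$. For $l\in K$ we write
$l\cdot C=\Ad(l)\,C\Ad(l)^{-1}$.

\begin{proposition}\label{action}
Inversion and the left and right actions of $G$ extend smoothly to $\bG$.
\end{proposition}

\begin{proof}
On $G$, inversion and translation by $k',l\in K$ are given by
\begin{equation}\label{K}
(k,C)^{-1}=(k^{-1},-k\cdot C),\qquad k'(k,C)l^{-1}=(k'kl^{-1},l\cdot C).
\end{equation}
These maps are smooth on all of $K\times\End(\Fg)$ and preserve $G$, hence
$\bG$.

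Next we compute $R_Y$. Write $ge^{tY}=k(t)e^{X(t)}$ and set
$Z=k^{-1}\dot k\in\Fk$ and $s=\frac12\ad X$. The formula for the derivative
of the exponential map gives
\[
Y=e^{-2s}Z+\frac{1-e^{-2s}}{2s}\dot X.
\]
Applying $e^s/\cosh s=1+C$ to both sides,
\[
(1+C)Y=Z-CZ+\frac{\tanh s}{s}\dot X.
\]
The last two terms lie in $\Fp$, since even functions of $s$ preserve $\Fp$.
Thus $Z$ is the $\Fk$ component of $(1+C)Y$. The operator
$P=e^{\ad X}=\Ad(k^{-1}ge^{tY})$ satisfies $\dot P=P\ad Y-(\ad Z)P$, and
\[
1-C=2(1+P)^{-1},\qquad 1+C=2P(1+P)^{-1}.
\]
Hence $\dot C=2(1+P)^{-1}\dot P(1+P)^{-1}$, and $R_Y$ is the vector field
\begin{equation}\label{field}
\begin{gathered}
\dot k=kZ,\qquad Z=\big((1+C)Y\big)_{\Fk},\\
\dot C=\tfrac12(1+C)(\ad Y)(1-C)-\tfrac12(1-C)(\ad Z)(1+C).
\end{gathered}
\end{equation}
This is polynomial in $C$, so it defines a smooth vector field on
$K\times\End(\Fg)$.

By \eqref{K}, Lemma~\ref{flow} and (S1), the map $(p,le^Y)\mapsto(pl)e^Y$,
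for $l\in K$ and $Y\in\Fp$, is a smooth extension $\bG\times G\to\bG$ of
right translation. Left translation extends by $gp=(p^{-1}g^{-1})^{-1}$.
Since $G$ is dense, these extensions are commuting actions and the extended
inversion is an involution.
\end{proof}

The closure of $\exp\Fa^+$ is explicit. For $x\in[0,\infty)^r$ set
$a(x)=(\id,C(x))$, where
\[
C(x)=0\ \text{ on }\Fm\oplus\Fa,\qquad
C(x)=\pm\frac{1-x^\alpha}{1+x^\alpha}\ \text{ on }\Fg_{\pm\alpha},
\quad\alpha>0.
\]
This is smooth in $x$, and $a(x)=e^H$ if $H\in\Fa$ and
$x_j=e^{-\alpha_j(H)}$. So by continuity $a(x)\in\bG$ for all $x$, and
\begin{equation}\label{scale}
a(x)e^H=a\big(e^{-\alpha_1(H)}x_1,\dots,e^{-\alpha_r(H)}x_r\big),
\qquad H\in\Fa.
\end{equation}
Moreover
\begin{equation}\label{KAK}
\bG=K\,a([0,1]^r)\,K,
\end{equation}
since the right side is compact and, by (S1) and (S3), contains $G$.

What remains to be proved is unaffected by left and right translations,
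because these preserve the two spaces of vector fields $\{L_Y\}$ and
$\{R_Y\}$. Now $\bG$ is a finite disjoint union of left translates of
$K_0\times B$, which is the space associated to the identity component of
$G$. \emph{So from here on we assume that $G$, and hence $K$, is connected.}

\begin{proposition}\label{chart}
The map
\begin{equation}\label{coords}
K\times K/M\times[0,1)^r\ni(k,lM,x)\longmapsto
(k,l\cdot C(x))=kl\,a(x)\,l^{-1}
\end{equation}
is a diffeomorphism onto an open subset $U\subset\bG$ whose right translates
cover $\bG$. Consequently $\bG$ is a manifold with corners with interior $G$.
\end{proposition}

\begin{proof}
Since $M$ preserves the root spaces, $\phi(lM,x)=l\cdot C(x)$ is well
defined. By \eqref{KAK} it maps the compact space $K/M\times[0,1]^r$ onto
$B$, and so is a closed map. If $x\in[0,1)^r$ then $C(x)$ has null space
$\Fm\oplus\Fa$ and the sum of its positive eigenspaces is $\Fn$. If some
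$x_j=1$ the null space is larger. Thus $K/M\times[0,1)^r$ is the full
preimage of the open set $B'\subset B$ of operators of maximal rank, and
\[
\phi:K/M\times[0,1)^r\longrightarrow B'
\]
is again a closed surjection. To see that it is a diffeomorphism it suffices,
by \S\ref{GA}, to show that it is injective with injective differential.

Suppose $l\cdot C(x)=C(x')$ with $x,x'\in[0,1)^r$. Then $\Ad l$ preserves
$\Fn$ and $(\Fm\oplus\Fa)\cap\Fp=\Fa$. So it preserves
$\Fa^+=\{H\in\Fa;\ \ad H\ge0\text{ on }\Fn\}$, which by (S3) it must fix
pointwise. Hence $l\in M$, and the eigenvalues on the $\Fg_{\alpha_j}$ give
$x=x'$.

By equivariance we need only examine the differential at $(M,x)$. Suppose
that
\[
[\ad Z,C(x)]+\sum_j\xi_j\pa_{x_j}C(x)=0,\qquad Z\in\Fk,\ \xi\in\bbR^r.
\]
Applying this to $H\in\Fa$ gives $C(x)[Z,H]=0$. But $[Z,H]$ lies in the range
of $\ad H$, hence in the sum of the root spaces, on which $C(x)$ is
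injective. So $[Z,H]=0$ for all $H$, that is, $Z\in\Fm$. The commutator
therefore vanishes, and restriction to $\Fg_{\alpha_j}$ gives $\xi_j=0$.

Thus \eqref{coords} is a diffeomorphism onto $U=K\times B'$. By \eqref{KAK}
any point of $\bG$ is $ka(x)l$ with $x\in[0,1]^r$, and by \eqref{scale} right
translation by $l^{-1}e^{H_1+\dots+H_r}$ carries it into $U$. Translations
are diffeomorphisms by Proposition~\ref{action}, so $\bG$ is a manifold with
corners. A point of $U$ lies in $G$ if all $x_j>0$. Otherwise it does not,
since $C(x)$ then has the eigenvalue $1$. As $G$ is invariant under
translation, it is the interior.
\end{proof}

The $L_Y$ and $R_Y$ generate groups of diffeomorphisms of $\bG$, so they are
b-vector fields. An identity between continuous sections of $\bT$ over a
subset of $\bG$ holds as soon as it holds on a dense part of that subset. In
particular \eqref{scale} gives, in the coordinates \eqref{coords},
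\begin{equation}\label{radial}
R_{H_j}=-x_j\pa_{x_j}\quad\text{in }\bT_{a(x)},\qquad x\in[0,1)^r.
\end{equation}

\begin{lemma}\label{relations}
The $L_Y$ and $R_Y$ span $\bT_p$ at every $p\in\bG$. At $p=(\id,C)$,
\begin{equation}\label{kernel}
L_{Y'}=R_Y\text{ in }\bT_p\iff
(Y',Y)=\big((1+C)W,(1-C)W\big)\text{ for some }W\in\Fg.
\end{equation}
The map $\Fp\ni Y\mapsto R_Y(p)\in\bT_p$ is injective at every $p\in\bG$.
\end{lemma}

\begin{proof}
For the first statement we may take $p=a(x)\in U$. By \eqref{K}, the group
$K\times K$ acts on $U$ through a transitive action on the factor
$K\times K/M$. The remaining directions in $\bT_p$ are supplied by
\eqref{radial}.

It follows that the kernel of the map $\Fg\oplus\Fg\to\bT_p$,
$(Y',Y)\mapsto L_{Y'}-R_Y$, has dimension $\dim\Fg$. At $p=e^X$, $X\in\Fp$,
we have $R_Y=L_{PY}$ with $P=e^{\ad X}$, and $P(1-C)=1+C$. So
$L_{(1+C)W}=R_{(1-C)W}$ at these points, and by continuity at $(\id,C)$ for
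every $C\in B$. The pairs in \eqref{kernel} form a space of dimension
$\dim\Fg$, because $Y'+Y=2W$. They therefore fill the kernel.

For the last statement we may take $p=(\id,C)$, after a left translation. If
$R_Y(p)=0$ then \eqref{kernel} with $Y'=0$ gives $Y=2W$ and $CY=-Y$. For
$Y\in\Fp$ we have $CY\in\Fk$, so $Y=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{action} gives (D1) and the smoothness of the action, and
Lemma~\ref{relations} gives (D3). By translation it suffices to check (D2)
and (D4) at a point $p=a(x^0)\in U$. The local boundary defining functions
there are the $x_j$ with $j\in J=\{j;\ x^0_j=0\}$.

\emph{b-normality.} By \eqref{radial} the $H_j$, $j\in J$, belong to the
isotropy algebra of $p$ and map to a basis of $\bN_p$.

\emph{Minimality.} Choose $0\ne E_j\in\Fg_{-\alpha_j}$, so that
$\Ad(a(x))E_j=x_jE_j$ whenever $a(x)\in G$. Using \eqref{coords} and a local
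section of $K\to K/M$, write the points near $p$ as $ka(x)l^{-1}$, where
$k,l\in K$ are smooth functions of the point and equal the identity at $p$.
Then
\[
R_{\Ad(l)E_j}=x_jv_j,\qquad v_j=L_{\Ad(k)E_j},
\]
in the interior, and hence up to the boundary. The left side is in the $\CI$
span of the $R_Y$ and $v_j$ is a b-vector field. Suppose that
$\sum_{j\in J}c_jv_j=R_Y$ in $\bT_p$. By \eqref{kernel}, the vector
$E=\sum_{j\in J}c_jE_j$ lies in the range of the symmetric operator
$1+C(x^0)$. It also lies in the null space, because $C(x^0)=-1$ on
$\Fg_{-\alpha_j}$ for $j\in J$. So $E=0$ and all $c_j=0$. Thus the $v_j$,
$j\in J$, are independent in $\bT_p$ even modulo the span of the $R_Y$. That
span contains $\bN_p$, so the same is true in $T_p$. This proves (D4).

\emph{The boundary hypersurfaces are embedded.} Consider any point
$p=ka(x)l^{-1}$ with $k,l\in K$ and $x\in[0,1]^r$. Right translation by
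$e^{H_1+\dots+H_r}$ moves $a(x)$ into $U$ and preserves each $R_{H_j}$. So
there is one local boundary hypersurface through $p$ for each $j$ with
$x_j=0$, and if $\rho_j$ defines it then \eqref{radial} becomes
\begin{equation}\label{label}
R_{\Ad(l)H_j}=-\rho_j\pa_{\rho_j}\quad\text{in }\bN_p.
\end{equation}
In particular the set $\Sigma$ of points of codimension one is the union of
the connected sets
\[
\Sigma_j=K\,\{a(x);\ x\in[0,1]^r,\ x_j=0,\ x_i>0\text{ for }i\ne j\}\,K.
\]
Each is closed in $\Sigma$, being its intersection with the compact set
obtained by dropping the conditions $x_i>0$. They are also disjoint. Indeed,
by \eqref{label} and the last part of Lemma~\ref{relations} a point of
$\Sigma$ determines $\Ad(l)H_j\in\Fp$, and by (S3) this determines $j$.

So the $\Sigma_j$ are the components of $\Sigma$, their closures $F_j$ are
the boundary hypersurfaces, and $F_j\cap U=\{x_j=0\}$. The connected group
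$G\times G$ preserves each component of $\Sigma$, hence each $F_j$. Since the
translates of $U$ cover $\bG$, every $F_j$ is embedded.
\end{proof}

\section{Boundary faces}\label{BF}

The fibrations from which $\bG$ is assembled in \cite{ADMV} can now be read
off. We continue to take $G$ connected. For a non-empty subset
$J\subset\{1,\dots,r\}$ let $\Fa_J$ be the span of the $H_j$, $j\in J$, let
$K_J$ be its centralizer in $K$ and let $M_JA_JN_J$ be the corresponding
standard parabolic subgroup. Recall from \cite[\S VII.7]{Knapp} that the
associated flag variety is $\cF_J=K/K_J$ and that $M_J$ is real reductive
with compact center. It has maximal compact subgroup $K_J$ and its simple
roots are the restrictions of the $\alpha_i$, $i\notin J$. Also
\begin{equation}\label{levi}
\Fg=\Fm_J\oplus\Fa_J\oplus\Fn_J\oplus\Fn_J^-,
\end{equation}
where $\Fn_J$ is the sum of the $\Fg_\alpha$, $\alpha>0$, with $n_j>0$ for
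some $j\in J$, and $\Fn_J^-$ is the sum of the opposite root spaces. Each
summand is preserved by $K_J$.

\begin{proposition}
The boundary faces of $\bG$ are the intersections $F_J=\bigcap_{j\in J}F_j$,
and $F_J$ is a smooth fiber bundle over $\cF_J\times\cF_J$ with fiber
$\bM_J$.
\end{proposition}

\begin{proof}
Translating into $U$ by \eqref{scale} shows that $a(x)\in F_j$ exactly when
$x_j=0$. So, by \eqref{KAK}, $F_J$ consists of the points $p=ka(x)l^{-1}$
with $k,l\in K$, $x\in[0,1]^r$ and $x_j=0$ for $j\in J$. It is therefore
non-empty and connected, so is a single face.

By Lemma~\ref{relations} the bundle map $R:\bG\times\Fp\to\bT$ is injective.
Hence \eqref{label} determines the $\Ad(l)H_j$, $j\in J$, and with them
$lK_J$, as smooth functions of $p\in F_J$. The component of $p$ in $K$ is
$kl^{-1}$, so
\[
F_J\ni p\longmapsto(kK_J,lK_J)\in\cF_J\times\cF_J
\]
is well defined and smooth. It is equivariant for $K\times K$, which acts
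transitively on the base, so it is a fiber bundle. The fiber over the base
point consists of the $(kl^{-1},l\cdot C(x))$ with $k,l\in K_J$ and $x$ as
above. These operators $l\cdot C(x)$ equal $0$, $1$ and $-1$ on the last
three summands in \eqref{levi}. On $\Fm_J$, the operator $C(x)$ is the one
attached to the group $M_J$ and the parameters $x_i$, $i\notin J$. By
\eqref{KAK} for $M_J$, which did not require connectedness, restriction to
$\Fm_J$ is a diffeomorphism of the fiber onto $\bM_J$.
\end{proof}

In this notation the gluing map of \cite{ADMV} at $F_J$ is
\[
\big(K\times_{K_J}M_J\times_{K_J}K\big)\times[0,\infty)^J\ni
([k_1,m,k_2],y)\longmapsto k_1m\,a(y)\,k_2,
\]
where $y_i=1$ for $i\notin J$. It is smooth by Proposition~\ref{action}.
Where all $y_j$, $j\in J$, vanish it is a diffeomorphism onto the interior of
$F_J$, by the proof just given. Since $G\times G$ preserves $F_j$, it pulls a
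defining function of $F_j$ back to a positive smooth multiple of $y_j$. By
the inverse function theorem it is a chart for $\bG$ near each interior point
of $F_J$. So the smooth structure obtained here is the one prescribed in
\cite{ADMV}.

\end{document}
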